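# Shortest opaque barriers can be approximated arbitrarily well in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A barrier for a convex polygon is a set that meets every line meeting the polygon. Dumitrescu, Jiang and Pach approximated the shortest arbitrary, connected and single-arc barriers within factors 1.5868, 1.5716 and 1.5835. We show that, for every fixed ε > 0, all three factors can be replaced by 1+ε in linear time. The same holds for barriers confined to the polygon. For connected and single-arc barriers the scheme is fully polynomial. For the other two classes it uses a constant depending only on ε, for which we have no effective bound. For arbitrary barriers we therefore also give a fully explicit linear-time algorithm with ratio 1.528.

## 1. Introduction

A *barrier* (or *opaque set*) for a compact convex set K ⊂ ℝ² is a countable union B of rectifiable curves that meets every line meeting K. Its length |B| is the sum of the lengths of the curves. A barrier is *connected* if the union is connected, *single-arc* if it consists of one curve, and *interior* if B ⊂ K. We write OPT(K) for the infimum of the lengths in the class under discussion.

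The input is a convex polygon P, given by its n vertices in order. We work on a real RAM with square roots.

### Previous results

The best approximation ratios we know of in the literature are due to Dumitrescu, Jiang and Pach [3] and to Dumitrescu, Jiang and Tóth [4].

| Class | Previous ratio | This paper |
|---|---|---|
| arbitrary | ½+(2+√2)/π = 1.5867… [3] | 1.528 explicitly; 1+ε non-uniformly |
| interior | 1.7168 [4] | 1+ε non-uniformly |
| connected | 1.5716 [3] | 1+ε, fully polynomial |
| single-arc | (π+5)/(π+2) = 1.5834… [3] | 1+ε, fully polynomial |

For barriers that are both interior and connected, or both interior and single-arc, [3] gives an approximation scheme and an exact algorithm, respectively. These rely on the fact that an interior barrier contains the vertices of P. The conclusion of [3] raises the question of an approximation scheme for arbitrary barriers.

Antoniadis, Fleszar, Hoeksma and Schewior [2] gave an approximation scheme for the shortest path meeting finitely many hyperplanes. It can be adapted to single-arc barriers, but its running time is not polynomial in 1/ε.

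The analyses in [3] use the classical bound OPT(P) ≥ per(P)/2. For unrestricted barriers of the square and the disc, only tiny improvements of this bound are known [8, 9].

### New results

**Theorem 1.** Every convex polygon P has a barrier of length at most 0.764·per(P), consisting of a polygonal path and two segments. It can be computed in O(n) time. In particular, arbitrary barriers admit a linear-time 1.528-approximation.

The shortest known barrier for the unit disc has length 4.7998… = 0.7639…·2π. It is due to Makai [10] and Day; see [6, 9]. So the constant 0.764 cannot be lowered to 0.7639 without improving that record. The next two theorems do not use the perimeter bound.

**Theorem 2.** Consider either arbitrary or interior barriers.

(a) For every ε > 0 there is an algorithm that computes a barrier in the class, of length at most (1+ε)OPT(P), in time O(n)+C(ε).

(b) These algorithms can be generated effectively from ε if and only if OPT is computable, to any prescribed precision and with no time limit, on polygons with rational vertices.

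The algorithms in (a) are a single explicit procedure run with an integer parameter k₀(ε). We prove that k₀(ε) exists and is independent of P and n, but we do not bound it. This is what "non-uniformly" means in the table. We leave open whether the condition in (b) holds.

**Theorem 3.** Consider either connected or single-arc barriers. One algorithm, given P and ε ∈ (0,1], computes a barrier in the class, of length at most (1+ε)OPT(P), in time O(n+ε⁻¹⁶).

We have not tried to optimize the exponent.

## 2. Preliminaries

Let D be the closed unit disc centred at the origin, and let h(u) = max{⟨x,u⟩ : x ∈ P} be the support function of P. We use three standard facts.

**(F1)** A connected set meets every line that meets its convex hull. Otherwise it would lie in one open half-plane of that line.

**(F2)** Let C be a nonempty compact convex set, and join each of the points v₁,…,v_k to C by a segment. Then every line that meets conv(C ∪ {v₁,…,v_k}) but misses C meets one of the segments. Indeed, C lies in one open half-plane of the line, and some vᵢ does not.

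**(F3)** Every barrier for P has length at least diam(P), by projection onto a diameter. It also has length at least per(P)/2 [3, Lemma 2].

Call P *normalized* if the segment I = [0,1]×{0} is a diameter of P. A similarity normalizing P can be found in O(n) time by rotating calipers. A normalized P satisfies

P ⊂ [0,1]×[−1,1],  per(P) ≤ π,  OPT(P) ≥ 1.

**(F4)** If a normalized P has a point at distance at least t > 0 from the x-axis, then P contains a disc of radius t/3. Indeed, that point and I span a triangle of area at least t/2 and perimeter at most 3.

## 3. The explicit ratio 1.528

We use the shape of the Makai–Day barrier for the disc, fit it around P in every orientation, and average. The obstacle is that the lengths of its two detached segments are not linear in the support function. Lemma 4 bounds their sum by a linear function, with almost no loss for the disc.

Define angles δᵢ = 2 arctan tᵢ by

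$$t_1=\tfrac{12}{23},\qquad t_2=\tfrac47,\qquad t_3=\tfrac{47}{129},\qquad t_4=\tfrac9{13}.$$

Their sum is Δ = 3.90994…. Also put

$$\lambda_a=\tfrac47,\qquad \lambda_b=0.23174,\qquad \lambda_c=0.35141 .$$

**Lemma 4.** Let V₁V₂V₃V₄ be a polygonal chain with side lengths a, b, c ≥ 0, whose side directions turn by δ₂ and then by δ₃ in the same sense. Let d₁ be the distance from V₂ to the segment V₁V₄, and d₂ the distance from V₃ to the segment V₂V₄. Then

$$d_1+d_2\le \lambda_a a+\lambda_b b+\lambda_c c .$$

*Proof.* If b+c = 0, both distances vanish, so assume b+c > 0. After an isometry, the three side directions are

$$\left(\tfrac35,\tfrac45\right),\qquad \left(\tfrac{323}{325},-\tfrac{36}{325}\right),\qquad \left(\tfrac{20}{29},-\tfrac{21}{29}\right).$$

Indeed, these vectors have arguments 2 arctan(1/2), −2 arctan(1/18) and −2 arctan(3/7), which differ by δ₂ and δ₃. Write V₂−V₁ = (x,y) and V₄−V₂ = (x′,−y′), so that

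$$x=\tfrac35a,\quad y=\tfrac45a,\quad x'=\tfrac{323}{325}b+\tfrac{20}{29}c,\quad y'=\tfrac{36}{325}b+\tfrac{21}{29}c .$$

The vertical line through V₂ meets the segment V₁V₄. Measuring along this line gives

$$d_1\le\frac{x'y+xy'}{x+x'}=\frac{5y+2y'}7-\frac{(y-y')(5x-2x')}{7(x+x')}.$$

Put U = 5x−2x′ and

$$z=\tfrac8{15}x'-y'=\beta b-\gamma c,\qquad \beta=\tfrac{2044}{4875},\quad \gamma=\tfrac{31}{87}.$$

Then y−y′ = 4U/15+z, so (y−y′)U ≥ −15z²/16. Since x+x′ ≥ (20/29)(b+c), we obtain

$$d_1\le \tfrac47a+\tfrac{72}{2275}b+\tfrac6{29}c+\frac{z^2}{5(b+c)}. \tag{1}$$

The distance d₂ is at most the length of the angle bisector at V₃ in the triangle V₂V₃V₄. Hence

$$d_2\le 2\sin\frac{\delta_3}2\cdot\frac{bc}{b+c}=\kappa\Big(\beta^2b+\gamma^2c-\frac{z^2}{b+c}\Big), \tag{2}$$

where

$$\kappa=\frac{2\sin(\delta_3/2)}{(\beta+\gamma)^2}=\frac{94}{\sqrt{18850}\,(\beta+\gamma)^2}=1.13813\ldots$$

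Add (1) and (2). Since κ > 1/5, the terms in z² have a nonpositive sum. Finally,

72/2275+κβ² = 0.231728… < λ_b  and  6/29+κγ² = 0.351399… < λ_c. ∎

### Proof of Theorem 1

**Construction.** Write h(θ) for h(cos θ, sin θ), and let ℓ(θ) be the supporting line of P with that outer normal. Given θ, put θ₀ = θ and θᵢ = θᵢ₋₁+δᵢ. Choose contact points Tᵢ ∈ P ∩ ℓ(θᵢ) for 0 ≤ i ≤ 4, and let Vᵢ = ℓ(θᵢ₋₁) ∩ ℓ(θᵢ) for 1 ≤ i ≤ 4.

Let Γ be the path that goes straight from V₄ to T₄, follows ∂P counterclockwise to T₀, and goes straight to V₁. Let B(θ) consist of

- the path Γ,
- a shortest segment from V₂ to the segment V₁V₄, and
- a shortest segment from V₃ to the segment V₂V₄.

By (F1) and two applications of (F2), B(θ) is a barrier for conv(Γ ∪ {V₂,V₃}). This polygon is the intersection of the supporting half-planes of P with normal angles in {θ₁,θ₂,θ₃} ∪ [θ₄, θ₀+2π], so it contains P. By Lemma 4,

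$$|B(\theta)|\le\Phi(\theta):=|\Gamma|+\lambda_a|V_1V_2|+\lambda_b|V_2V_3|+\lambda_c|V_3V_4| .$$

**Averaging.** Let p = per(P). For all but finitely many θ,

$$|T_{i-1}V_i|=\frac{h(\theta_i)-h(\theta_{i-1})\cos\delta_i}{\sin\delta_i}-h'(\theta_{i-1}),$$

$$|V_iT_i|=\frac{h(\theta_{i-1})-h(\theta_i)\cos\delta_i}{\sin\delta_i}+h'(\theta_i).$$

Over θ ∈ [0,2π], the mean of h is p/(2π) by Cauchy's formula, and the mean of h′ is 0. So both lengths have mean tᵢ·p/(2π).

Each edge of P lies on the boundary arc from T₄ to T₀ for a fraction (2π−Δ)/(2π) of all θ. Also |VᵢVᵢ₊₁| = |VᵢTᵢ|+|TᵢVᵢ₊₁|. Therefore the mean of Φ is M·p/(2π), where

$$\begin{aligned}M&=(2\pi-\Delta)+(1+\lambda_a)t_1+(\lambda_a+\lambda_b)t_2+(\lambda_b+\lambda_c)t_3+(1+\lambda_c)t_4\\&<2.37325+0.81988+0.45896+0.21247+0.93560\\&=4.80016<1.528\,\pi .\end{aligned}$$

Hence min Φ < 0.764p, which is at most 1.528·OPT(P) by (F3).

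**Running time.** The function Φ is continuous. There are at most 5n values of θ at which some θᵢ is the angle of an edge normal. We obtain them in order by merging five sorted lists.

Between consecutive such values the contact points are fixed, so Φ has the form A₀+A₁cos θ+A₂sin θ. Using prefix sums of the edge lengths, we find the coefficients and minimize over the interval in constant time. Angles are stored as unit vectors, and the rotations by δᵢ are rational. The total time is O(n). ∎

## 4. Ratio 1+ε for arbitrary and interior barriers

We show that finitely many fixed barriers, after cheap repairs, are nearly optimal for all normalized polygons. The repairs must stay inside P, and their cost must not grow with n. They use altitudes of triangles cut from P, a device going back to Akman [1].

### 4.1 Repairing a barrier

**Lemma 5.** Let P be a convex polygon of perimeter p, and let m ≥ 16. In O(n) time one can find a polygon Q spanned by at most m vertices of P, and a finite union of segments Z ⊂ P, such that

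- every line that meets P but misses Q meets Z, and
- |Z| ≤ 302p/m.

*Proof.* We delete vertices in rounds. Suppose the current polygon has k > m vertices. Its perimeter is at most p. Call a vertex *good* if its exterior angle is at most 8π/k and its outgoing edge has length at most 4p/k. Each condition fails for fewer than k/4 vertices, so more than k/2 vertices are good.

Greedily choose a maximal set of pairwise nonadjacent good vertices. It has between k/6 and k/2 members. Delete each chosen vertex v, and add to Z the altitude from v to the chord joining its two neighbours.

The angle at v is obtuse, so the altitude ends on the chord. The other two angles of the triangle are at most 8π/k, so the altitude has length at most (4p/k)(8π/k). By (F2), the added segments meet every line that meets the old polygon but misses the new one.

A round takes O(k) time, adds length at most 16πp/k, and leaves at most 5k/6 vertices. Summing geometric series, the total time is O(n) and the total length is at most 96πp/m < 302p/m. ∎

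For the rest of this section, let 1/ε be a positive integer, and put

m = 1208/ε,  d = ε/m.

Let per(P) ≤ 4, and take Q and Z from Lemma 5. For a barrier S of a nonempty compact convex set R, define E(P;R,S) to be the union of S, Z, and a shortest segment from each vertex of Q to R.

**Lemma 6.** E(P;R,S) is a barrier for P. If P ⊂ R+dD, its length is at most |S|+2ε. If R ∪ S ⊂ P, it lies in P.

*Proof.* Consider a line meeting P. If it misses Q, it meets Z. If it meets Q but misses R, it meets a joining segment by (F2). If it meets R, it meets S. The added length is at most |Z|+md ≤ 2ε. The last claim follows from the convexity of P. ∎

### 4.2 Finite rational barriers

The next lemma is a variant of [3, Lemma 1] and [8, Lemma 4]. We need rational endpoints and control of the location, so we include a proof.

**Lemma 7.** Let B be a barrier for a compact convex set K, and let ε, η > 0. Then K has a barrier S, made of finitely many segments with rational endpoints, such that |S| < |B|+ε and S ⊂ B+ηD.

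*Proof.* Let γ₁, γ₂, … be the curves of B. For each i we construct a polygonal path γᵢ′ ⊂ γᵢ+ηD with rational vertices such that

|γᵢ′| < |γᵢ|+ε2⁻ⁱ  and  conv γᵢ ⊂ int conv γᵢ′.

First prolong γᵢ by a very short path, so that its convex hull has an interior point. Then dilate it about that point by a factor slightly larger than 1. The hull of the resulting curve contains conv γᵢ in its interior. This property is stable under small perturbations of the curve in the Hausdorff metric. So we may pass to a fine inscribed polygonal path and move its vertices to nearby rational points.

The lines meeting int conv γᵢ′ form an open set in the space of lines. These open sets cover the compact set of lines meeting K. Take a finite subcover, and let S be the union of the corresponding paths. It is a barrier by (F1). ∎

### 4.3 The algorithm

A *template* is a pair (R,S), where R is the convex hull of a nonempty finite set of rational points, and S is a barrier for R made of finitely many rational segments. Being a template is a first-order statement over the reals, so it is decidable by Tarski's theorem. Fix a computable enumeration of all templates that begins with (I,I).

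**Algorithm A(ε,k).**

1. Normalize P and compute Q and Z.
2. List the first k templates. In the interior case, keep only those with R ∪ S ⊂ P.
3. Among these, choose the one minimizing |E(P;R,S)|. Output this barrier in the original coordinates.

The template (I,I) is always kept. By Lemma 6, the output is always a barrier of the required class.

Step 1 and writing Z take O(n) time. Testing whether a point lies in P takes O(log n) time, and all other work is bounded in terms of ε and k. Since c·log n = O(n+c²), the total time is O(n)+C(ε,k).

Theorem 2(a) follows from the next proposition, after rescaling ε.

**Proposition 8.** There is an integer k₀(ε) such that, for all k ≥ k₀(ε) and all convex polygons P, the output of A(ε,k) has length at most (1+6ε)OPT(P).

*Proof.* Put r = d/3, μ = d/2 and η = μr/4. Let 𝓕 be the finite family of convex polygons that have their vertices in ηℤ² ∩ [−2,2]², have perimeter at most 4, and contain a disc of radius r.

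Call a template (R,S) *suitable* for K ∈ 𝓕 if

- (i) K ⊂ R+dD;
- (ii) |S| < OPT(K)+2ε;
- (iii) in the interior case, (R ∪ S)+2ηD ⊂ K.

*Every K ∈ 𝓕 has a suitable template, even one with |S| < OPT(K)+ε.* Choose a rational point o with o+(3r/4)D ⊂ K, and put R = (1−μ)K+μo. Since diam(K) ≤ 2, every point of K is within 2μ = d of R. This gives (i). By convexity,

$$R+3\eta D=(1-\mu)K+\mu\big(o+\tfrac{3r}4D\big)\subset K. \tag{3}$$

We have OPT(R) = (1−μ)OPT(K) < OPT(K). So R has a barrier in the class that is shorter than OPT(K). Applying Lemma 7 to it gives S with |S| < OPT(K)+ε. In the interior case S ⊂ R+ηD, and (3) gives (iii).

Choose k₀(ε) so that the first k₀(ε) templates include a suitable one for each K ∈ 𝓕. Now let P be any normalized polygon.

*Case 1: P ⊂ [0,1]×[−d,d].* By Lemma 6, the template (I,I) gives length at most 1+2ε ≤ (1+2ε)OPT(P).

*Case 2: otherwise.* By (F4), P contains a disc of radius r. Let K be the convex hull of the closed cells of the grid ηℤ² that meet P. Then

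P ⊂ K ⊂ P+2ηD  and  per(K) ≤ π+4πη ≤ 4,

so K ∈ 𝓕. Apply Lemma 6 to the polygon K, with P in the role of R. Since 2η ≤ d and P ⊂ K, we get, in either class,

$$\mathrm{OPT}(K)\le \mathrm{OPT}(P)+2\varepsilon. \tag{4}$$

Let (R,S) be a listed template suitable for K. In the interior case,

(R ∪ S)+2ηD ⊂ K ⊂ P+2ηD.

Comparing support functions gives R ∪ S ⊂ P, so Step 2 keeps this template. In both classes P ⊂ K ⊂ R+dD. By Lemma 6, (ii) and (4),

$$|E(P;R,S)|\le|S|+2\varepsilon\le \mathrm{OPT}(K)+4\varepsilon\le \mathrm{OPT}(P)+6\varepsilon .$$

Since OPT(P) ≥ 1, the proposition follows. ∎

**Proof of Theorem 2(b).** Suppose OPT is computable on rational polygons. The family 𝓕 can be listed effectively from ε. For each K ∈ 𝓕, compute a rational q with OPT(K)+ε ≤ q ≤ OPT(K)+2ε. Search for a template satisfying (i), (iii) and |S| < q. These conditions are decidable, the proof above shows that the search ends, and the template found is suitable. This computes a valid k₀(ε).

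Conversely, suppose the algorithms can be generated from ε. On a rational polygon they can be simulated exactly with algebraic numbers, and the lengths of their outputs give OPT to any prescribed precision. ∎

## 5. A fully polynomial scheme for connected and single-arc barriers

We replace opacity by the requirement of meeting m wedges. We then show that in some nearly optimal tree, each rooted subtree is responsible for an interval of wedges. This allows an interval dynamic program, of the kind used for Steiner trees with fixed terminals on the outer boundary [5, 11].

The parameters m and r are redefined in this section. We prove the ratio 1+7ε, which gives Theorem 3 after rescaling ε.

### 5.1 Discretization

Normalize P, and let w ≤ 1 be the height of its axis-parallel bounding rectangle. The bottom and the two vertical sides of this rectangle form a single-arc barrier of length 1+2w. Hence 1 ≤ OPT ≤ 3. If w ≤ ε/2, output this barrier.

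Otherwise (F4) provides a disc of radius r = ε/12 in P. Move the origin to its centre, so that rD ⊂ P ⊂ D.

Let m be the least power of two with m ≥ 700/ε². Let uᵢ be the unit vector at angle 2πi/m, with indices modulo m. These vectors can be computed using square roots. Define the wedges and the grid

$$W_i=\{x:\langle x,u_i\rangle\ge h(u_i),\ \langle x,u_{i+1}\rangle\ge h(u_{i+1})\},$$

$$G=\rho\,\mathbb Z^2\cap[-9,9]^2,\qquad \rho=\varepsilon/m .$$

Then m = O(ε⁻²) and |G| = O(ε⁻⁶). All values h(uᵢ) are found in O(n+m) time by one sweep around P.

**Lemma 9.** If a set meets every Wᵢ, its convex hull contains P. If it is also connected, it is a barrier for P.

*Proof.* Choose a point xᵢ of the set in each Wᵢ. Any vector u equals αuᵢ+βuᵢ₊₁ for some i and some α, β ≥ 0. By sublinearity of h,

⟨xᵢ,u⟩ ≥ αh(uᵢ)+βh(uᵢ₊₁) ≥ h(u).

Thus P ⊂ conv{x₁,…,x_m}. The second claim follows from (F1). ∎

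A *cyclic interval* is a set of consecutive residues modulo m, possibly empty or full.

**Lemma 10.** There is a tree T, with its vertices placed at points of G (not necessarily distinct), and an assignment of each label i ∈ {1,…,m} to a vertex of T, such that:

- (a) the vertex with label i lies in Wᵢ;
- (b) deleting any edge splits the labels into two cyclic intervals;
- (c) the total edge length is at most (1+7ε)OPT.

In the single-arc case, T is a path.

*Proof.* Take a barrier B in the class with |B| ≤ OPT+ε ≤ 4. The projection of B onto any line through the origin is an interval. It contains 0, by opacity, and has length at most 4. Hence B ⊂ 4D.

*Labels.* Since B meets every supporting line of P, there are points yᵢ ∈ B with ⟨yᵢ,uᵢ⟩ = h(uᵢ). Let X be the vertex set of conv{(1+ε)yᵢ : 1 ≤ i ≤ m}. Then X ⊂ 8D and X has at most m points.

Give label i to the point xᵢ ∈ X that maximizes ⟨·,uᵢ⟩, breaking ties counterclockwise. The labels of each point form a cyclic interval, and these intervals occur in the cyclic order of X.

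Since h(uᵢ) ≥ r, we have ⟨xᵢ,uᵢ⟩−h(uᵢ) ≥ εr. The function u ↦ ⟨xᵢ,u⟩−h(u) is 9-Lipschitz, so

$$\langle x_i,u_{i+1}\rangle-h(u_{i+1})\ge\frac{\varepsilon^2}{12}-\frac{18\pi}m\ge\frac1m\ge\rho .$$

Therefore

$$x_i+\rho D\subset W_i. \tag{5}$$

In particular, conv X contains P by Lemma 9, so it is a nondegenerate polygon.

*The tree in the single-arc case.* Let T₀ be a shortest Hamiltonian path on X. Shortcutting the curve (1+ε)B shows that |T₀| ≤ (1+ε)|B|. No two edges of T₀ cross, because X is in strictly convex position and uncrossing them would shorten the path.

*The tree in the connected case.* Let T₀ be a Steiner minimal tree of X, that is, a shortest network connecting X. It is a plane straight-line tree in conv X with fewer than 2m edges [7].

Again |T₀| ≤ (1+ε)|B|. This is immediate if B has finitely many curves. In general, fix ξ > 0 and cover the j-th curve by its open ξ2⁻ʲ-neighbourhood. Since B is connected, any two of these neighbourhoods are joined by a finite chain of distinct ones in which consecutive members overlap. The curves along one chain can be linked by segments of total length at most 2ξ. So y₁,…,y_m lie in a finite connected network of length at most |B|+2mξ. Now let ξ → 0.

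*Property (b).* Deleting an edge of T₀ leaves two disjoint trees in conv X. Suppose (b) fails. Then there are labels i, j, k, l in cyclic order with xᵢ, x_k in one tree and xⱼ, x_l in the other.

These four points are distinct, since the labels of a single point form a cyclic interval. So they alternate on the boundary of conv X. But two disjoint paths in a convex polygon cannot join alternating pairs of boundary points. This contradiction proves (b).

*Rounding.* Move each vertex of T₀ to a nearest point of G, keeping the abstract tree and its labels. Each vertex moves by at most ρ. Property (b) is unchanged, and (5) gives (a). The length is at most

(1+ε)(OPT+ε)+4mρ ≤ (1+ε)OPT+6ε ≤ (1+7ε)OPT. ∎

### 5.2 Connected barriers

For v ∈ G and 1 ≤ i ≤ j ≤ m, define

$$f(v,[i,i])=\min_{x\in G\cap W_i}|v-x|,$$

$$f(v,[i,j])=\min_{x\in G}\Big(|v-x|+\min_{i\le s<j}\big(f(x,[i,s])+f(x,[s+1,j])\big)\Big)\qquad(i<j).$$

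Tracing back the minima gives a connected union of segments, of length at most f(v,[i,j]), that contains v and meets Wᵢ,…,Wⱼ. We output the union corresponding to the minimum of f(v,[1,m]) over v ∈ G. It is a connected barrier by Lemma 9.

The inner minimum does not depend on v. So the table is computed in time O(m³|G|+m²|G|²) = O(ε⁻¹⁶).

It remains to bound the length. The triangle inequality, and the choice x = v in the recurrence, give

$$f(v,J)\le|v-v'|+f(v',J),\qquad f(v,J\cup J')\le f(v,J)+f(v,J') \tag{6}$$

for adjacent disjoint intervals J and J′.

Root the tree T of Lemma 10 at the vertex with label m. For a vertex v, let J_v be the set of labels in its subtree. At the root, J_v = [1,m]. At any other vertex, J_v is a cyclic interval avoiding m, and hence an ordinary interval.

Each J_v is partitioned into the nonempty intervals of the children of v and the single labels i carried by v. For such a label, f(v,[i,i]) = 0 by (a). By (6) and induction from the leaves, f(v,J_v) is at most the length of the subtree at v whenever J_v is nonempty. At the root, this bounds the output by |T| ≤ (1+7ε)OPT.

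### 5.3 Single-arc barriers

For v ∈ G and a cyclic interval J, put g(v,∅) = 0 and

$$g(v,J)=\min\big\{|v-x|+g(x,J\setminus\{i\})\big\}.$$

The minimum is over all i ∈ J for which J∖{i} is a cyclic interval, and all x ∈ G ∩ Wᵢ. Unless J is full, there are at most two choices of i. So the table is computed in time O(m²|G|²) = O(ε⁻¹⁶).

Tracing back the minimum of g(v,{1,…,m}) over v ∈ G gives a polygonal path that meets every wedge. It is a barrier by Lemma 9.

Now traverse the path T of Lemma 10. By (b), the sets of labels seen so far form a nested sequence of cyclic intervals. A cyclic interval can be grown to any larger one by adding one label at a time at its ends. Hence T, with its unlabelled vertices skipped, is among the paths considered by the recurrence. The output therefore has length at most (1+7ε)OPT.

If the arc is required to be simple, replace the output by a shortest Hamiltonian path on the vertices of its convex hull. This path is simple, is no longer, and has the same hull. It can be computed in O(m²) time [3, Section 6]. This completes the proof of Theorem 3. ∎

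## 6. An open question

By Theorem 2(b), a uniform approximation scheme for arbitrary barriers exists exactly when OPT is computable on rational polygons. It would suffice to bound the number of segments in some (1+ε)-optimal barrier by any computable function of the polygon and ε, since Tarski's theorem would then apply. In particular, a positive answer to the question in [3], whether n+O(1) segments always suffice for an optimal barrier, would make our scheme uniform.
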